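\documentclass{article}
\usepackage{amsmath,amssymb}

\def\n{\noindent}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sp{{\rm Sp}}
\def\SO{{\rm SO}}
\def\SU{{\rm SU}}
\def\Spin{{\rm Spin}}
\def\av{\alpha^{\vee}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\sect}[1]{\bigskip\n{\bf #1}\par\nopagebreak\medskip}
\newcommand{\sub}[1]{\medskip\n{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\stat}[2]{\medskip\n{\bf #1} {\it #2}\par\smallskip}
\def\pf{\n{\it Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Positive characters of mean one}

\bigskip

\n{\bf Introduction}

\medskip

An {\it $S$-character} of a compact Lie group $G$ is a virtual character whose values are real and $\geqslant 0$ and whose mean value is $1$. The basic example is $\phi\overline\phi$, with $\phi$ irreducible. Serre has asked two questions about them ([Se 25], Problems 4.4 and 4.5; the second goes back to [Se 04]):

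\smallskip
(Z) {\it Does every $S$-character $\neq 1$ have a zero, and even a zero of finite order?}

(C) {\it If $G$ is connected, is every $S$-character equal to $\phi\overline\phi$ for an irreducible character $\phi$ of a finite covering of $G$?}
\smallskip

For finite groups, (Z) is a theorem of Zhmud [Zh 95]; see [BJM 24] for its limits. Serre answers both questions for tori and for $\SU(2)$.

Our main result (th.~1.6) concerns the groups $\Sp(2n)$ and $\Spin(2n+1)$, in every rank and with no bound on the highest weights. Let $L$ be the length of the longest row among the constituents of an $S$-character $f$. {\it If the representation of highest weight $(L,0,\dots,0)$ occurs in $f$, then $f$ is the square of an irreducible character.} The condition is also necessary. For $\SU(2)$ it is empty, and the statement is then Serre's.

The condition holds whenever $f$ remains positive on the non-compact inner forms of $G$. Under that hypothesis we thus answer (C) in types $\sf B$ and $\sf C$. Under the same hypothesis we answer (Z) for {\it all} connected groups (th.~1.4).

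The hypothesis is automatic for characters of bounded tensor degree of a classical group of large rank. In that range the results are unconditional: (C) is true for all orthogonal and symplectic groups, and (Z) is true for all classical groups (th.~1.8).

The two questions are not settled in full. In types $\sf B$ and $\sf C$, what remains is to decide whether the one multiplicity above can be $0$. In the other types we say nothing about (C), apart from th.~1.8.

The statements are in \S 1, and th.~1.4 is proved in \S 2. The core of the paper is \S 3, a rigidity theorem for positive symmetric polynomials. It is applied to the classical groups in \S\S 4--5.

\sect{\S 1. Statement of the results.}

\sub{1.1. Notation.}

Let $G$ be a connected compact Lie group, $T$ a maximal torus, $R$ the set of roots and $W$ the Weyl group. The value at $t$ of a character $\lambda$ of $T$ is written $t^\lambda$. The virtual characters of $G$ are the $W$-invariant finite sums $\sum a_\lambda t^\lambda$ with $a_\lambda\in\Z$. We view them as functions on the complexification $T_\C$. In particular, if $\phi=\sum a_\lambda t^\lambda$, then $\overline\phi$ denotes the function $\sum a_\lambda t^{-\lambda}$ on $T_\C$.

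\sub{1.2. Strongly positive characters.}

For $\alpha\in R$, with coroot $\av:\C^\times\to T_\C$, put
$$T_\alpha=\{\,t\cdot\av(u)\ :\ t\in T,\ t^\alpha=1,\ u\in\R,\ u>0\,\}.$$
We call a virtual character {\it strongly positive} if it is $\geqslant0$ on $T$ and on every $T_\alpha$.

A Cayley transform conjugates $T_\alpha$ into the identity component of an inner real form of $G$ in which $\alpha$ is non-compact. So a character which is $\geqslant 0$ on the identity components of all inner forms is strongly positive. Only the definition above will be used.

\stat{Lemma 1.3.}{If $\phi$ is a virtual character and $x\in T_\alpha$, then $\overline\phi(x)$ is the complex conjugate of $\phi(x)$. In particular $\phi\overline\phi$ is strongly positive.}

\pf Let $x=t\cdot\av(u)$. The reflection $s_\alpha$ fixes $t$ and inverts $\av(u)$. Hence the conjugate of $x^\lambda$ is $(s_\alpha x)^{-\lambda}$, and the conjugate of $\phi(x)$ is $\overline\phi(s_\alpha x)=\overline\phi(x)$.

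\smallskip

The elements of $T_\alpha$ lift to the corresponding subgroup for any finite covering of $G$. So all the $S$-characters predicted by (C) are strongly positive.

\stat{Theorem 1.4.}{Let $G$ be a connected compact Lie group. Every strongly positive $S$-character $f\neq1$ of $G$ vanishes at a regular element of finite order.}

The proof is given in \S 2.

\sub{1.5. Groups of types $\sf B$ and $\sf C$.}

Let $G$ be the compact group $\Sp(2n)$ or $\Spin(2n+1)$, with $n\geqslant2$. Its irreducible characters $\chi_\lambda$ are real. They are indexed by the sequences $\lambda_1\geqslant\dots\geqslant\lambda_n\geqslant0$ of integers and, for the spin group, also by such sequences in $\frac12+\Z$. For $f=\sum n_\lambda\chi_\lambda\neq0$, define the {\it width} $L$ of $f$ and the integer $c(f)$ by
$$L=\max\{\lambda_1:n_\lambda\neq0\},\qquad c(f)=n_{(L,0,\dots,0)},$$
with $c(f)=0$ if $L\notin\Z$.

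\stat{Theorem 1.6.}{Let $f$ be an $S$-character of $\Sp(2n)$ or of $\Spin(2n+1)$. The following are equivalent:

{\rm(a)} $f$ is the square of an irreducible character;

{\rm(b)} $f$ is strongly positive;

{\rm(c)} $c(f)\neq0$.}

The proof is given in \S\S 3--4. The theorem also applies to the adjoint groups, whose $S$-characters are $S$-characters of the simply connected groups.

\sub{1.7. Classical groups of large rank.}

Let $G$ be one of ${\rm U}(N)$, $\SU(N)$, $\SO(N)$, $\Sp(N)$, acting on $V=\C^N$. A virtual character has {\it tensor degree} $\leqslant D$ if each of its constituents occurs in $(V\oplus V^*)^{\otimes i}$ for some $i\leqslant D$.

\stat{Theorem 1.8.}{For every $D$ there is an $N_0$ with the following property. Let $N\geqslant N_0$, and let $f\neq1$ be an $S$-character of $G$ of tensor degree $\leqslant D$. Then $f$ has a zero of finite order. If $G$ is $\SO(N)$ or $\Sp(N)$, then $f$ is the square of an irreducible character of $G$.}

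The proof is given in \S 5.

\sect{\S 2. Zeros: proof of theorem 1.4.}

We average over a subgroup of $T$, as Serre does in rank one ([Se 25], \S 5). The subgroup is the one which appears in the Verlinde formula [Be 96]. Cubature formulas of this kind are due to Li and Xu [LX 10] and to Moody and Patera [MP 11]. What we need is the first error term.

\sub{2.1. The function $f\delta$.}

Let $f\neq 1$ be a strongly positive $S$-character. Put
$$\delta=\prod_{\gamma\in R}(1-t^\gamma),\qquad F=f\delta=\sum a_\lambda t^\lambda .$$
Then $F\geqslant0$ on $T$. By Weyl's integration formula, $a_0=|W|$. By the same formula, the scalar product of $f$ with the orbit sum of $\lambda$ is $|W\lambda|\,a_\lambda/|W|$. Therefore

\smallskip
(2.1.1) \ {\it $|W\lambda|\,a_\lambda$ is divisible by $|W|$.}
\smallskip

Choose positive roots, with half-sum $\rho$. Let $\alpha$ be the highest root of an irreducible component $R_1$ of $R$. For a Laurent polynomial $p$, let $d(p)$ be the maximum of $\la\lambda,\av\ra$ over the exponents $\lambda$ of $p$.

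We can choose $R_1$ so that $d(f)>0$. Otherwise, by $W$-invariance, all the exponents of $f$ would be orthogonal to all the coroots. Then $f$ would come from the torus $G/[G,G]$, and would be $1$ by [Se 25], prop.~4.6.

Normalize the invariant scalar product by $(\alpha,\alpha)=2$. Then
$$d(F)=d(f)+2(\rho,\alpha)>2(\rho,\alpha).\leqno(2.1.2)$$

\stat{Lemma 2.2.}{The integer $d(F)$ is even, say $d(F)=2k$, and $a_{k\alpha}<0$.}

\pf Let $x=t\cdot\av(u)\in T_\alpha$. The conjugate of $x^\gamma$ is $x^{-s_\alpha\gamma}$, and the only roots fixed by $-s_\alpha$ are $\pm\alpha$. Hence $\delta(x)$ is the product of $(1-u^2)(1-u^{-2})$ and a number $\geqslant0$. So $F\leqslant0$ on $T_\alpha$. Letting $u\to\infty$, we find that
$$\sum_{\la\lambda,\av\ra=d(F)}a_\lambda t^\lambda$$
is $\leqslant0$ on the kernel of $\alpha$ in $T$. The exponents of this sum are distinct modulo $\Z\alpha$, so the sum is not identically $0$ on that kernel. Its mean there is therefore $<0$. This says that one of the exponents has the form $k\alpha$ with $k\in\Z$, and that $a_{k\alpha}<0$.

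\stat{Lemma 2.3.}{Let $a_\lambda\neq0$. Then $(\lambda,\beta)\leqslant2k$ for every $\beta\in W\alpha$, with equality for at most one $\beta$.}

\pf The inequality follows from $W$-invariance. Write $\lambda$ as an exponent of $f$ plus the sum of a subset $C$ of $R$. If equality holds for $\beta$, then $C$ contains every root $\gamma$ with $(\gamma,\beta)>0$ and no root with $(\gamma,\beta)<0$. If it also holds for $\beta'$, then no root hyperplane strictly separates $\beta$ from $\beta'$. These two elements of $W\alpha$ then lie in one closed chamber, so they are equal.

\stat{Lemma 2.4.}{Let $\Gamma$ be the lattice generated by $W\alpha$. If $\omega\in\Gamma$ and $a_{k\omega}\neq0$, then $\omega=0$ or $\omega\in W\alpha$.}

\pf We first note:

\smallskip
$(*)$ \ {\it every $\omega\neq0$ in $\Gamma$ satisfies $(\omega,\beta)\geqslant2$ for some $\beta\in W\alpha$.}
\smallskip

\n Indeed, write $\omega$ as a sum of as few elements of $W\alpha$ as possible. Their mutual scalar products are $\geqslant0$, since otherwise two of them could be merged or cancelled. Any one of them is a suitable $\beta$.

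Now let $a_{k\omega}\neq0$ with $\omega\neq0$, and take $\beta$ as in $(*)$. By lemma 2.3, $(\omega,\beta)=2$, and $(\omega,\gamma)\leqslant1$ for the other $\gamma\in W\alpha$. We claim that $(\omega-\beta,\gamma)\leqslant1$ for all $\gamma\in W\alpha$. This is clear if $\gamma=\pm\beta$ or if $(\beta,\gamma)\geqslant0$. If $(\beta,\gamma)=-1$, then $\beta+\gamma\in W\alpha$, so $(\omega,\gamma)\leqslant-1$ and $(\omega-\beta,\gamma)\leqslant0$. By $(*)$, $\omega=\beta$.

\sub{2.5. End of the proof.}

Let $T_k$ be the group of $t\in T$ such that $t^{k\beta}=1$ for all $\beta\in W\alpha$. The characters trivial on $T_k$ are the elements of $k\Gamma$. By lemma 2.4, the mean of $F$ on $T_k$ is
$$|W|+|W\alpha|\,a_{k\alpha}.$$
This is $\leqslant0$ by lemma 2.2 and (2.1.1). Hence $F=0$ on $T_k$, and {\it $f$ vanishes at every regular element of $T_k$}.

It remains to exhibit one of finite order. Choose $t\in T$ of finite order with $t^\gamma=e^{2\pi i(\rho,\gamma)/k}$ for $\gamma\in R_1$, and $t^\gamma\neq1$ for the other roots. It lies in $T_k$, because $(\rho,\beta)\in\Z$ for $\beta\in W\alpha$. It is regular, because (2.1.2) gives $0<(\rho,\gamma)\leqslant(\rho,\alpha)<k$ for every positive $\gamma\in R_1$.

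\sub{2.6. Remark on Burnside's method.}

Serre observes ([Se 25], after Problem 4.4) that the existence of a zero would follow from the inequality $\int_G\log f\geqslant0$. For a finite group, this inequality holds for every virtual character $f>0$. {\it That statement is false for $\SO(3)$.}

Write the eigenvalues as $1,z,z^{-1}$. Take odd primes $p<q<r$ with $r\not\equiv q \pmod p$, and put
$$b(z)=1-z^p+z^q-z^r,\qquad f=|b(z)/(1-z)|^2 .$$
This $f$ is a virtual character. Four complex numbers of modulus $1$ with sum $0$ cancel in pairs. It follows that the only zero of $b$ on the unit circle is $z=1$, and it is simple. So $f>0$.

The Weyl density is $\frac12|1-z|^2$, and the mean of $\log|1-z|^2$ for this density is $1$. Let $p$, $q/p$, $r/q$ tend to infinity. Then $(z,z^p,z^q,z^r)$ becomes equidistributed. Bounding $\log|b|^2$ by $\log(|b|^2+\epsilon)$, and using Smyth's value $7\zeta(3)/2\pi^2$ for the logarithmic Mahler measure of $1+z_1+z_2+z_3$ (see [Bo 81]), we get
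$$\limsup\int_G\log f\ \leqslant\ 7\zeta(3)/\pi^2-1=-0.147\dots$$

\sect{\S 3. Positive symmetric polynomials which vanish on a grid.}

\sub{3.1. Notation and statement.}

Let $J=[-2,2]$. Let $\mu$ be a probability measure on $J$, with infinite support, whose orthonormal polynomials $P_0,P_1,\dots$ are {\it monic with integer coefficients}. We view measures as linear forms on polynomials, and write $\mu^n$ for the product measure. The form $\mu$ takes integer values on $\Z[x]$. For a set $S$ of integers $s_1>\dots>s_n\geqslant0$, put
$$A_S=\det\big(P_{s_i}(x_j)\big),\qquad\hbox{so that}\qquad\mu^n(A_S^2)=n!\,.$$

Let $n\geqslant2$ and $\Delta=\prod_{i<j}(x_i-x_j)$. Let $f\in\Z[x_1,\dots,x_n]$ be symmetric, non-zero, and $\geqslant0$ on $J^n$. Put $F=\Delta^2f$. Let $d$ be the degree of $F$ in $x_1$, and let $a(x_2,\dots,x_n)$ be the coefficient of $x_1^d$. We record three facts.

\smallskip
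(3.1.1) \ {\it The polynomial $a$ is symmetric, has degree $\leqslant d-2$ in each variable, and vanishes when two of its variables are equal.}

Indeed $a$ is the product of $\Delta(x_2,\dots,x_n)^2$ and the leading coefficient of $f$.

\smallskip
(3.1.2) \ {\it If a linear form $\ell:\Z[x_1,\dots,x_n]\to\Z$ is invariant under a group $\Sigma$ of permutations of the variables, then $|\Sigma|$ divides $\ell(F)$.}

Indeed $F$ is the sum of the $n!$ transforms of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\Delta f$. In particular
$$c=\mu^{n-1}(a)/(n-1)!$$
is an integer.

\smallskip
(3.1.3) \ {\it Let $\tau(p)$ be the coefficient of $x^d$ in $p$. If a measure $\nu$ satisfies $\nu(p)=\mu(p)-\epsilon\,\tau(p)$ whenever $\deg p\leqslant d$, then $\nu^n(F)=\mu^n(F)-\epsilon\, c\,n!$.}

To see this, expand $(\mu-\epsilon\tau)^{\otimes n}$. By (3.1.1), the terms containing $\tau$ more than once vanish on $F$.

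\stat{Theorem 3.2.}{Suppose that $\mu^n(F)=n!$, that $c>0$, and that $d=2M$ is even. Then $F=A_S^2$ for a set $S$ whose largest element is $M$.}

The proof has three steps. Gauss quadrature shows that $F$ vanishes on a grid (3.3). An integrality argument then produces $S$, and shows that $F$ and $A_S^2$ have the same Hessian on the grid (3.4--3.6). Finally, positivity carries the equality from the grid to the whole cube (3.7--3.9).

\sub{3.3. The grid.}

Put $U=P_M$. We use the classical facts on Gauss quadrature ([Sz 75], \S\S 3.3--3.4; for its use with symmetric polynomials, see [BSX 95]). The roots of $U$ are simple and interior to $J$; let $\Xi$ be their set. There is a measure $\nu$ on $\Xi$, with weights $w(\xi)>0$, which agrees with $\mu$ in degree $<2M$. It takes integer values on $\Z[x]$, as one sees by dividing by $U$. The $P_s$ with $s<M$ form an orthonormal basis of $L^2(\nu)$, so for $\xi,\xi'\in\Xi$
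$$\sum_{s<M}P_s(\xi)P_s(\xi')=\begin{cases}1/w(\xi)&\hbox{if }\xi=\xi',\\ 0&\hbox{otherwise.}\end{cases}\leqno(3.3.1)$$

Since $\nu(U^2)=0$ and $\mu(U^2)=1$, (3.1.3) applies with $\epsilon=1$. It gives $0\leqslant\nu^n(F)=n!\,(1-c)$. Hence $c=1$, and {\it $F$ vanishes on $\Xi^n$}. By (3.1.1) we also have
$$\nu^{n-1}(a)=\mu^{n-1}(a)=(n-1)!\,.\leqno(3.3.2)$$
Let $\eta\in\Xi^{n-1}$. The polynomial $F(x,\eta)$ is $\geqslant0$ on $J$, so each point of $\Xi$ is a multiple root of it. Thus
$$F(x,\eta)=a(\eta)\,U(x)^2 .\leqno(3.3.3)$$

\sub{3.4. The Hessians.}

Let $\xi=(\xi_1,\dots,\xi_n)\in\Xi^n$. Put $w(\xi)=\prod w(\xi_i)$, and let $\xi^{(i)}\in\Xi^{n-1}$ be obtained by deleting $\xi_i$. The functions $\theta_i=U(x_i)$ are local coordinates at $\xi$. Since $\xi$ is an interior zero of $F$, we have
$$F=Q_\xi(\theta_1,\dots,\theta_n)+O(|\theta|^3),$$
where $Q_\xi$ is a positive semi-definite quadratic form. By (3.3.3), the coefficient of $\theta_i^2$ in $Q_\xi$ is $a(\xi^{(i)})$. For $0\leqslant s<M$, define
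$$N_s=\frac1{n!}\sum_{\xi\in\Xi^n}w(\xi)\,Q_\xi\big(P_s(\xi_1),\dots,P_s(\xi_n)\big)\ \geqslant0 .$$

\n{\small[For $F=A_S^2$, the number $N_s$ is $0$ if $s\in S$ and $1$ otherwise. The definition is modelled on the occupation numbers of a system of fermions, cf.~[Co 63].]}

\stat{Lemma 3.5.}{The $N_s$ are integers, and their sum is $M-n+1$.}

\pf By (3.3.2), the terms in $\theta_i^2$ contribute $n\cdot(n-1)!/n!=1$ to $N_s$.

Consider the term in $\theta_1\theta_2$. For fixed $\xi_3,\dots,\xi_n$, write
$$F(x_1,x_2,\xi_3,\dots,\xi_n)=\sum_{i,j\geqslant0}U(x_1)^iU(x_2)^jF_{ij}(x_1,x_2),$$
with $F_{ij}$ of degree $<M$ in each variable. By (3.3.3), $F_{00}=F_{10}=F_{01}=0$. Hence the coefficient of $\theta_1\theta_2$ in $Q_\xi$ is $F_{11}(\xi_1,\xi_2)$.

For a polynomial $p=\sum U^ip_i$ with $\deg p_i<M$, put $\ell_s(p)=\nu(P_sp_1)$. This linear form takes integer values on $\Z[x]$. By symmetry, the mixed terms contribute to $N_s$ the number
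$$\frac1{n!}\binom n2\,(\ell_s\otimes\ell_s\otimes\nu^{n-2})(F).$$
It is an integer, because $2\,(n-2)!$ divides the last factor by (3.1.2). So $N_s\in\Z$.

We now sum over $s$. Suppose $\xi_i=\xi_j$ for some $i\neq j$. Since $F$ vanishes on $x_i=x_j$, the form $Q_\xi$ vanishes on $\theta_i=\theta_j$, and $\xi$ contributes nothing. For the other $\xi$, (3.3.1) gives
$$w(\xi)\sum_sQ_\xi\big(P_s(\xi_1),\dots,P_s(\xi_n)\big)=\sum_iw(\xi^{(i)})\,a(\xi^{(i)}).$$
A tuple of $n-1$ distinct elements of $\Xi$ can be completed, in a given position, in $M-n+1$ ways. By (3.1.1) and (3.3.2), $\sum N_s=M-n+1$.

\medskip

There are $M$ integers $N_s\geqslant0$, so {\it at least $n-1$ of them are $0$}. Choose a set $S'$ of $n-1$ indices with $N_s=0$. Put
$$S=S'\cup\{M\},\qquad A=A_S,\qquad B=A_{S'} .$$
Expanding $A$ along its first row gives
$$A(x)=\sum_i(-1)^{i-1}U(x_i)\,B(x^{(i)}).\leqno(3.5.1)$$

\stat{Lemma 3.6.}{We have $a=B^2$ on $\Xi^{n-1}$, and $F-A^2$ vanishes to order $\geqslant3$ at every point of $\Xi^n$.}

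\pf Put $v(x)=(P_s(x))_{s\in S'}$. The vectors $v(\xi)$, $\xi\in\Xi$, span $\R^{n-1}$. Call $\eta\in\Xi^{n-1}$ a {\it basis} if the $v(\eta_i)$ form a basis, that is, if $B(\eta)\neq0$.

Write $Q_\xi$ as a sum of squares of linear forms $\sum t_i\theta_i$. Since $N_s=0$ for $s\in S'$, each of these forms satisfies
$$\sum_it_i\,v(\xi_i)=0 .\leqno(3.6.1)$$

Suppose $a(\eta)\neq0$. For any $\xi_1\in\Xi$, one of the forms attached to $\xi=(\xi_1,\eta)$ has $t_1\neq0$. So $v(\xi_1)$ lies in the span of the $v(\eta_i)$. Hence {\it $a(\eta)\neq0$ implies that $\eta$ is a basis}.

By (3.5.1), $A$ vanishes at $\xi\in\Xi^n$, and its linear part there is
$$\Lambda_\xi=\sum_i(-1)^{i-1}B(\xi^{(i)})\,\theta_i .$$
If $\Lambda_\xi=0$, no $\xi^{(i)}$ is a basis. Then the diagonal coefficients of $Q_\xi$ vanish, so $Q_\xi=0$. If $\Lambda_\xi\neq0$, the vectors $v(\xi_i)$ satisfy only one relation up to a scalar, and its coefficients are those of $\Lambda_\xi$. By (3.6.1), $Q_\xi=\kappa_\xi\Lambda_\xi^2$ for some number $\kappa_\xi$.

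In the second case $a(\xi^{(i)})=\kappa_\xi B(\xi^{(i)})^2$ for all $i$. So $a/B^2$ takes the same value at two bases which differ in one entry. By the exchange lemma, $a/B^2$ is a constant $\kappa$ on the set of bases. Therefore $a=\kappa B^2$ on all of $\Xi^{n-1}$. Since $\nu^{n-1}(B^2)=(n-1)!$, (3.3.2) gives $\kappa=1$. Thus $Q_\xi=\Lambda_\xi^2$ for every $\xi$.

\sub{3.7. From the grid to the cube.}

We prove the following assertion by induction on $j$. The case $j=n$ is th.~3.2.

\smallskip
$({\rm E}_j)$ \ {\it $F=A^2$ at every point of which at most $j$ coordinates lie outside $\Xi$.}
\smallskip

The case $j=1$ follows from (3.3.3), (3.5.1) and lemma 3.6.

Let $j\geqslant2$ and assume $({\rm E}_{j-1})$. Fix the last $n-j$ variables at a point $\zeta\in\Xi^{n-j}$, and regard $F$ and $A$ as polynomials in $x_1,\dots,x_j$. By $({\rm E}_{j-1})$,
$$F=A^2+U(x_1)\cdots U(x_j)\,H(x_1,\dots,x_j).\leqno(3.7.1)$$
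The polynomial $H$ is symmetric, has degree $\leqslant M$ in each variable, and vanishes on $x_1=x_2$. We must show that $H=0$. This is done in the next two lemmas.

\stat{Lemma 3.8.}{The polynomial $H$ vanishes on $\Xi^j$.}

\pf For $j=2$ this follows from lemma 3.6. Let $j\geqslant3$, and let $(\xi_1,\dots,\xi_j)\in\Xi^j$.

Let $V$ be the space of real linear combinations of the $P_s$, $s\in S$, which vanish at the entries of $\zeta$. Then $\dim V\geqslant j$ and $U\in V$. We have $A(x_1,\dots,x_j)=0$ if and only if some non-zero element of $V$ vanishes at $x_1,\dots,x_j$. Let $e(x)$ and $e'(x)$ be the linear forms $q\mapsto q(x)$ and $q\mapsto q'(x)$ on $V$. If $\dim V=j$, then $A$ is a non-zero constant times $\det(e(x_1),\dots,e(x_j))$.

We shall use the following remark.

\smallskip
(3.8.1) \ {\it Let $x_2,\dots,x_j$ be interior points of $J$ which are not in $\Xi$. If $A$ vanishes at $(\xi_1,x_2,\dots,x_j)$, then so does $H$.}
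\smallskip

\n Indeed this point is an interior zero of $F$, so $\partial F/\partial x_1$ vanishes there. By (3.7.1), that derivative is $U'(\xi_1)U(x_2)\cdots U(x_j)H$.

Up to a permutation of the $\xi_i$, there are three cases.

\smallskip
\n{\it First case: $\dim V>j$, or $e(\xi_1)=0$.} Then $A$ vanishes identically on $x_1=\xi_1$. By (3.8.1), so does $H$.

\smallskip
In the other two cases, $\dim V=j$ and all the $e(\xi_i)$ are non-zero.

\smallskip
\n{\it Second case: none of $e(\xi_2),\dots,e(\xi_j)$ is a multiple of $e(\xi_1)$.} Choose $q\in V$ with $q(\xi_1)=0$ and $q(\xi_i)\neq0$ for $i\geqslant2$. For small $\epsilon\neq0$ and $i\geqslant 2$, the polynomial $U+\epsilon q\in V$ has a real root $x_i(\epsilon)\notin\Xi$ which tends to $\xi_i$ as $\epsilon\to0$. It also vanishes at $\xi_1$. So (3.8.1) applies to $(\xi_1,x_2(\epsilon),\dots,x_j(\epsilon))$, and we let $\epsilon\to0$.

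\smallskip
\n{\it Third case: $e(\xi_2)$ is a multiple of $e(\xi_1)$.} Let $y=(x_3,\dots,x_j)\in J^{j-2}$. Then
$$A(\xi_1+u_1,\xi_2+u_2,y)=c_1(y)u_1+c_2(y)u_2+O(|u|^2),$$
where $c_i$ is a non-zero constant times $\det\big(e(\xi_1),e'(\xi_i),e(x_3),\dots,e(x_j)\big)$. Put
$$h(y)=U'(\xi_1)U'(\xi_2)\,U(x_3)\cdots U(x_j)\,H(\xi_1,\xi_2,y).$$
By (3.7.1), the expansion of $F$ in $u_1,u_2$ begins with $(c_1u_1+c_2u_2)^2+hu_1u_2$. This form is $\geqslant0$, so $h^2\leqslant-4c_1c_2h$. Consequently
$$|h|\leqslant4|c_1c_2|\qquad\hbox{and}\qquad c_1c_2h\leqslant0 .\leqno(3.8.2)$$

Let $\Pi$ be the hyperplane $x_3=\xi_3$ in the space of the $y$. The polynomial $h$ vanishes on $\Pi$. The forms $e(x)$ span $V^*$, so $c_i$ vanishes identically on $\Pi$ exactly when $e(\xi_1)$, $e'(\xi_i)$, $e(\xi_3)$ are linearly dependent. Now $e(\xi_1)$ and $e(\xi_3)$ vanish at $U$, and $e'(\xi_i)$ does not. The condition therefore says that $e(\xi_1)$ and $e(\xi_3)$ are dependent. {\it It is the same for $i=1$ and for $i=2$.}

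If both $c_i$ vanish on $\Pi$, the first inequality in (3.8.2) shows that $\partial h/\partial x_3=0$ on $\Pi$. If neither does, the second shows that $h$ does not change sign near a general point of $\Pi$ inside the cube, and the conclusion is the same. By the definition of $h$, this means that $H(\xi_1,\xi_2,\xi_3,x_4,\dots,x_j)$ is identically $0$.

\stat{Lemma 3.9.}{Let $H$ be a symmetric polynomial in $j\geqslant2$ variables, of degree $\leqslant M$ in each. If $H$ vanishes on $\Xi^j$ and on $x_1=x_2$, then $H=0$.}

\pf Fix $x_3,\dots,x_j$ in $\Xi$. Dividing by $U$ in the two remaining variables gives
$$H=U(x_1)\,p(x_2)+U(x_2)\,p(x_1)+\kappa\,U(x_1)U(x_2),$$
with $\deg p<M$ and $\kappa$ constant. Setting $x_1=x_2$ gives $2p+\kappa U=0$, so $p=0$ and $\kappa=0$.

Now let $i\geqslant3$, and suppose that $H$ vanishes when at most $i-1$ coordinates lie outside $\Xi$. Fix the last $j-i$ variables in $\Xi$. Then $H$ is divisible by $U(x_1)\cdots U(x_i)$, and the quotient is a constant. Setting $x_1=x_2$ shows that this constant is $0$. The lemma follows by induction on $i$.

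\medskip

This proves $({\rm E}_j)$, and with it th.~3.2.

\medskip

\n{\it Remark.} The integrality of the $N_s$ is essential. Take $n=2$, $M\geqslant3$ and $0<\epsilon\leqslant1/4$. The real polynomial
$$\big(U(x_1)-U(x_2)\big)^2+\epsilon\,(x_1-x_2)^2\,U(x_1)U(x_2)$$
is $\geqslant0$ on $J^2$, has mean $2$ and has $c=1$. It is not of the form $A_S^2$.

\sect{\S 4. Types $\sf B$ and $\sf C$: proof of theorem 1.6.}

\sub{4.1. The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c).}

The first is lemma 1.3. For the second, let $\alpha$ be the root which is a positive multiple of $(1,0,\dots,0)$. The roots orthogonal to $\alpha$ define a subgroup $G'$, equal to $\Sp(2n-2)$ or $\Spin(2n-1)$, whose maximal torus lies in the kernel of $\alpha$. In the representation of highest weight $\lambda$, the top eigenspace of $\av$ is the irreducible $G'$-module of highest weight $(\lambda_2,\dots,\lambda_n)$. Letting $u\to\infty$ in $f(t\cdot\av(u))\geqslant0$, we see that
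$$\sum_{\lambda_1=L}n_\lambda\,\chi_{(\lambda_2,\dots,\lambda_n)}$$
is $\geqslant0$ on $G'$. It is not $0$, so its mean is $>0$. This mean is $c(f)$.

It remains to prove (c) $\Rightarrow$ (a). We first treat $\Sp(2n)$ and $\SO(2n+1)$.

\sub{4.2. Translation into polynomials.}

Let $z_1^{\pm1},\dots,z_n^{\pm1}$ be the eigenvalues, leaving out the eigenvalue $1$ in the orthogonal case. Put $x_i=z_i+z_i^{-1}$. The virtual characters of either group are the symmetric elements of $\Z[x_1,\dots,x_n]$.

Put $b=2$ for $\Sp(2n)$ and $b=1$ for $\SO(2n+1)$. Let $\mu=\mu_b$ be the image, under $z\mapsto z+z^{-1}$, of the probability measure on the unit circle with density
$$\psi(z)=1-\tfrac12(z^b+z^{-b}).$$
Its orthonormal polynomials are given by
$$P_s(2\cos\vartheta)=\frac{\sin\big((s+b/2)\vartheta\big)}{\sin(b\vartheta/2)} .$$
They are monic with integer coefficients. Note that $\mu_2=(x+2)\mu_1$. Weyl's formulas read
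$$\chi_\lambda=A_{\{\lambda_1+n-1,\,\dots,\,\lambda_n\}}/\Delta,\qquad\la f,1\ra=\mu^n(\Delta^2f)/n!\,.$$

Let $f$ be an $S$-character of width $L$, and put $F=\Delta^2f$. We are in the situation of 3.1, with $\mu^n(F)=n!$. As a polynomial in $x_1$, the character $\chi_\lambda$ has leading term $x_1^{\lambda_1}\chi_{(\lambda_2,\dots,\lambda_n)}$. Hence $d=L+2n-2$ and $c=c(f)$.

\stat{Lemma 4.3.}{Suppose $c(f)\neq0$. Then $c(f)=1$. If $d$ is odd, then $b=1$ and $f$ is divisible by $\prod(x_i+2)$.}

\pf Define the {\it size} of a finite set $Y\subset J$ by counting interior points twice and end points once. A polynomial which is $\geqslant0$ on $J$, vanishes on $Y$, and has degree smaller than the size of $Y$, is $0$. Freeing the variables one at a time, we obtain:

\smallskip
(4.3.1) \ {\it A polynomial which is $\geqslant0$ on $J^m$, vanishes on $Y^m$, and has degree smaller than the size of $Y$ in each variable, is $0$.}
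\smallskip

Let $\epsilon$ be the sign of $c$, and put $k=d+b$. Let $\nu(p)$ be the average of $p(z+z^{-1})\psi(z)$ over the $k$ solutions of $z^k=\epsilon$. This is a positive measure. If $\deg p\leqslant d$, the Laurent polynomial being averaged has exponents in $[-k,k]$, and the coefficients of $z^{\pm k}$ are $-\tau(p)/2$. So $\nu(p)=\mu(p)-\epsilon\tau(p)$.

By (3.1.3), $0\leqslant\nu^n(F)=n!\,(1-|c|)$. Hence $|c|=1$, and $F$ vanishes on $Y^n$, where $Y$ is the support of $\nu$.

The size of $Y$ is the number of $z$ such that $z^k=\epsilon$ and $z^b\neq1$. This exceeds $d=k-b$ unless $\epsilon=1$ and $b$ divides $k$. Since $F\neq0$, (4.3.1) shows that $c=1$ and that $b$ divides $d$.

Suppose now that $d=2M+1$, so that $b=1$. Then $Y$ consists of $-2$ and of a set $Y_0$ of $M$ interior points. The polynomial
$$F(-2,x_2,\dots,x_n)\Big/\prod_{i\geqslant2}(x_i+2)^2$$
is $\geqslant0$ on $J^{n-1}$, vanishes on $Y_0^{n-1}$, and has degree $<2M$ in each variable. It is $0$ by (4.3.1). So $x_1+2$ divides $f$, and by symmetry so do all the $x_i+2$.

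\sub{4.4. The groups $\Sp(2n)$ and $\SO(2n+1)$.}

Let $c(f)\neq0$. If $d$ is even, lemma 4.3 and th.~3.2 give $f=(A_S/\Delta)^2$, which is the square of an irreducible character.

If $d$ is odd, the group is $\SO(2n+1)$ and $f=g\prod(x_i+2)$. Since $\mu_2=(x+2)\mu_1$, the polynomial $g$ is an $S$-character of $\Sp(2n)$, with $c(g)=c(f)$. So $g=(A_S/\Delta)^2$, where $A_S$ is now formed with $\mu_2$. Hence $f=\phi^2$, where
$$\phi=\prod(z_i^{1/2}+z_i^{-1/2})\cdot A_S/\Delta .$$
This is a real virtual character of $\Spin(2n+1)$, of norm $\la f,1\ra=1$. Up to sign, it is irreducible.

In both cases we have the following complement.

\smallskip
(4.4.1) \ {\it For $y$ in a non-empty open subset of $J^{n-1}$, the polynomial $f(x,y)$ has degree $L$ in $x$ and all its roots lie in $J$.}
\smallskip

\n Indeed, take $\eta\in\Xi^{n-1}$ with $B(\eta)\neq0$. Then $A_S(x,\eta)=B(\eta)U(x)$. So for $y$ near $\eta$, the polynomial $A_S(x,y)$ has degree $M$ and has $M$ simple roots in $J$.

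\sub{4.5. The group $\Spin(2n+1)$.}

Let $f$ be an $S$-character with $c(f)\neq0$; its width $L$ is an integer. Write $f=f_0+f_1$, where $f_0$ involves the integral weights and $f_1$ the others. Translation by the non-trivial central element changes $f$ into $f_0-f_1$. Therefore $|f_1|\leqslant f_0$. So $f_0$ is an $S$-character of $\SO(2n+1)$, of width $L$, with $c(f_0)=c(f)$. By 4.4 it is the square of an irreducible character of $\Spin(2n+1)$.

The function $f_1^2$ is a polynomial in the $x_i$, of degree $\leqslant2L-1$ in $x_1$, and $0\leqslant f_1^2\leqslant f_0^2$ on $J^n$. Apply (4.4.1) to $f_0$. For $y$ in the open set given there, $f_1^2(x,y)$ has at least $2L$ roots, counted with multiplicity. Hence $f_1=0$, and th.~1.6 is proved.

\sect{\S 5. Large rank: proof of theorem 1.8.}

\sub{5.1. Facts about stable characters.}

Fix $D$ and one of the four families. Let $e_i$ be the character of $\wedge^iV$. The map $e=(e_1,\dots,e_D)$ takes its values in $E=\R^D$ for the orthogonal and symplectic groups, and in $E=\C^D$ for the unitary groups. We use two known facts.

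\smallskip
(5.1.1) For large $N$, every irreducible character of tensor degree $\leqslant D$ is a polynomial with integer coefficients in the $e_i$ and $\overline e_i$, of weight $\leqslant D$, where $e_i$ and $\overline e_i$ have weight $i$. For $\SO(N)$, the polynomial $o_\lambda$ attached to a partition $\lambda$ is the same for all large $N$, even or odd. These statements follow from the classical determinantal formulas; see [KT 87] and [Ko 89].

\smallskip
(5.1.2) As $N\to\infty$, the law $\gamma_N$ of $e$ converges, weakly and in moments, to a probability measure $\gamma$ whose support is all of $E$.

Indeed, the joint moments of ${\rm tr}(g),\dots,{\rm tr}(g^D)$ converge to those of a non-degenerate Gaussian vector ([DS 94], [DE 01]), and $e$ is obtained from these traces by an invertible polynomial change of variables. The references treat ${\rm U}(N)$, ${\rm O}(N)$ and $\Sp(N)$. For large $N$, a given moment is unchanged on passing to $\SU(N)$ or $\SO(N)$, since no non-trivial power of the determinant occurs in tensor degree $<N$.

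\sub{5.2. Proof of the theorem.}

Suppose that there are counterexamples $f_N$ for infinitely many $N$, in one of the families. By (5.1.1), $f_N=\Phi_N(e)$, where the polynomials $\Phi_N$ lie in a lattice of a fixed finite-dimensional space of functions on $E$.

{\it The $\Phi_N$ are bounded.} Otherwise, along a subsequence, $\|\Phi_N\|\to\infty$ and $\Phi_N/\|\Phi_N\|$ tends to a polynomial $\Psi\neq0$. Since $\int|\Phi_N|\,d\gamma_N=1$, we would get $\int\min(1,|\Psi|)\,d\gamma=0$. This is impossible, because $\gamma$ has full support.

We may therefore assume that $\Phi_N=\Phi$ does not depend on $N$. Then $\int\Phi\,d\gamma=1$. The set of points of $E$ where $\Phi$ is not real and $\geqslant0$ is open, and it has measure $0$ for infinitely many $\gamma_N$. So it is empty: {\it $\Phi\geqslant0$ on all of $E$.}

By lemma 1.3, $\overline e_i(x)$ is the conjugate of $e_i(x)$ for $x\in T_\alpha$. So $f_N(x)$ is the value of $\Phi$ at a point of $E$, and $f_N$ is strongly positive. By th.~1.4 it has a zero of finite order. For $\Sp(N)$, th.~1.6 shows that it is the square of an irreducible character.

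Consider finally the orthogonal family. For large $n$, the mean of $\Phi(e)$ on $\SO(2n+1)$ is an integer close to $1$, so it equals $1$. Thus $\Phi(e)$ is a strongly positive $S$-character of that group. By th.~1.6 it equals $\chi_\lambda^2$ for a dominant weight $\lambda$ of $\Spin(2n+1)$. Since $2\lambda$ is a weight of $\Phi(e)$, we have $2\sum\lambda_i\leqslant D$. For $n>D$ this forces $\lambda$ to be a partition.

The functions $e_1,\dots,e_D$ are algebraically independent on $\SO(2n+1)$, so $\Phi=o_\lambda^2$. By (5.1.1), $f_N$ is then the square of an irreducible character of $\SO(N)$ for all large $N$ in our sequence. In every family we have reached a contradiction, which proves th.~1.8.

\bigskip

\centerline{\bf References}

\bigskip

\n[Be 96] A. Beauville, {\it Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. {\bf9} (1996), 75--96.

\n[BJM 24] T. Breuer, M. Joswig \& G. Malle, {\it Zeros of $S$-characters}, arXiv 2408.16785.

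\n[Bo 81] D.W. Boyd, {\it Speculations concerning the range of Mahler's measure}, Canad. Math. Bull. {\bf24} (1981), 453--469.

\n[BSX 95] H. Berens, H.J. Schmid \& Y. Xu, {\it Multivariate Gaussian cubature formulae}, Arch. Math. {\bf64} (1995), 26--32.

\n[Co 63] A.J. Coleman, {\it Structure of fermion density matrices}, Rev. Mod. Phys. {\bf35} (1963), 668--686.

\n[DE 01] P. Diaconis \& S.N. Evans, {\it Linear functionals of eigenvalues of random matrices}, Trans. A.M.S. {\bf353} (2001), 2615--2633.

\n[DS 94] P. Diaconis \& M. Shahshahani, {\it On the eigenvalues of random matrices}, J. Appl. Probab. {\bf31A} (1994), 49--62.

\n[Ko 89] K. Koike, {\it On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. {\bf74} (1989), 57--86.

\n[KT 87] K. Koike \& I. Terada, {\it Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra {\bf107} (1987), 466--511.

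\n[LX 10] H. Li \& Y. Xu, {\it Discrete Fourier analysis on fundamental domain and simplex of $A_d$ lattice in $d$-variables}, J. Fourier Anal. Appl. {\bf16} (2010), 383--433.

\n[MP 11] R.V. Moody \& J. Patera, {\it Cubature formulae for orthogonal polynomials in terms of elements of finite order of compact simple Lie groups}, Adv. Appl. Math. {\bf47} (2011), 509--535.

\n[Se 04] J-P. Serre, {\it On the values of the characters of compact Lie groups}, Oberwolfach Reports {\bf1} (2004), 666--667.

\n[Se 25] J-P. Serre, {\it Z\'eros de caract\`eres}, Enseign. Math. {\bf71} (2025), 433--457; numbering as in arXiv 2312.17551.

\n[Sz 75] G. Szeg\H{o}, {\it Orthogonal Polynomials}, fourth edition, A.M.S. Colloquium Publ. {\bf23}, 1975.

\n[Zh 95] E.M. Zhmud, {\it On one type of nonnegative generalized characters of a finite group}, Ukrainian Math. J. {\bf47} (1995), 1526--1540.

\end{document}
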